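# Isospectral and Non-Isospectral Pairs of σ-Deformed Metrics on Balls and Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szabó's Main Theorem on isospectral balls and spheres is false, so it cannot be proved at full strength. Arias-Marco and Schueth refuted its solvable case by computing heat invariants of small geodesic balls and spheres. We give a short variational argument, based on the multiplicity of one eigenvalue, that refutes the Dirichlet, Neumann and boundary assertions in both the nilpotent and the solvable case. For Heisenberg-type groups and small symmetric domains, the theorem holds only when the two metrics are isometric. The "Striking Examples" fail at every radius. We also prove the part of the theorem that is true, together with a modified version that does give isospectral balls and spheres with different local geometries.

---

Isospectral manifolds with different local geometries were found in the early 1990s by Szabó [Sz1] and Gordon [G1]. Their examples, and those of [GW] and [GGSWW], are torus bundles, and the isospectrality comes from Fourier series on the torus. The paper [Sz2] set out to remove the torus. Its setting is as follows.

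Let $\mathbf v,\mathbf z$ be Euclidean spaces and $J:\mathbf z\to so(\mathbf v)$ an injective linear map. The rule $\langle[X,X'],Z\rangle=\langle J_ZX,X'\rangle$ defines a 2-step nilpotent group $N$ with points $(X,Z)$. It has a solvable extension $SN$ with points $(X,Z,t)$. Both carry a left-invariant metric $g$, and we write $o$ for the identity.

If $\sigma$ is an orthogonal involution of $\mathbf v$ commuting with every $J_Z$, then $J^\sigma=\sigma J$ defines a second metric $g^\sigma$ on the same manifold. An *anticommutator* is an invertible $J_Z$ that anticommutes with all $J_{Z'}$, $Z'\perp Z$. We say that $J$ is of *Heisenberg type* if $J_Z^2=-|Z|^2$ for all $Z$. In that case every nonzero $J_Z$ is an anticommutator.

A *ball-type domain* is a compact domain, diffeomorphic to a ball, whose smooth boundary has an equation $|X|=\delta(Z)$, or $|X|=\delta(Z,t)$ in $SN$. We call it *symmetric* if it is invariant under $Z\mapsto -Z$.

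**Claim** [Sz2, Main Theorem 4.3]. *If $J$ has an anticommutator, then $g$ and $g^\sigma$ are Dirichlet and Neumann isospectral on every ball-type domain of $N$ or $SN$, and isospectral on its boundary.*

Fürstenau noticed that the intertwining operator of [Sz2] is not well defined (see [Sz3], [AS]). Szabó proposed a replacement in [Sz3]. Arias-Marco and Schueth [AS] then proved that in a harmonic space the spectra of all small geodesic spheres, or balls, about a point determine $|\nabla R|$ at that point. This contradicts the Claim for $SN$, and it is the closest earlier work. It applies to all harmonic spaces, which our argument does not. It rests on radial expansions of heat invariants, concerns small radii, and does not apply to the nilpotent groups.

**Thus the Claim is false, and we do not prove it.** We prove the following statement instead.

**Main Theorem 4.5.** *Let $J$ be of Heisenberg type, and work in $N$ or in $SN$.*

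**(A)** *If $J^\sigma$ is orthogonally conjugate to $J$ or to $-J$, then $g$ and $g^\sigma$ are isometric on every symmetric ball-type domain.*

**(B)** *Otherwise, let $\Omega_1$ be any symmetric ball-type domain in the Euclidean space $\mathbf v\oplus\mathbf z$, respectively $\mathbf v\oplus\mathbf z\oplus\mathbb R$. For every sufficiently small $\varepsilon>0$, the metrics $g$ and $g^\sigma$ on $o+\varepsilon\Omega_1$ have different Dirichlet spectra, different Neumann spectra, and different spectra on the boundary.*

Case (B) occurs already for small Euclidean balls in the 11-dimensional groups $H_3^{(2,0)}$ and $H_3^{(1,1)}$ of §2. It also contradicts the ball- and sphere-type assertions of [Sz3, Theorem 1.1].

The proof occupies §§1, 2 and 4, and uses no curvature and no heat kernel. As in [Sz2], we expand functions in spherical harmonics of $X$. Degrees 0 and 1 contribute equal spectra to the two metrics. In degree 2 there is an eigenvalue whose multiplicity counts the traceless symmetric matrices commuting with $J$, and the deformation changes this number.

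The same argument disposes of the featured examples of [Sz2], with no restriction on the radius.

**Theorem 5.1.** *Let $ab\ne0$ and $R>0$. The geodesic balls of radius $R$ in $SH_3^{(a+b,0)}$ and $SH_3^{(a,b)}$ are neither Dirichlet nor Neumann isospectral, and their boundary spheres are not isospectral.*

In §3 we prove what survives. The Ball×Torus clause of Szabó's theorem is true, as was already known. The conclusion of the Claim also holds on genuine balls and spheres if $\mathbf z$ acts by rotations instead of translations. That construction is Gordon's [G2]; see also Schueth [Sch].

We do not decide which pairs outside Heisenberg type are isospectral on ball-type domains. Nor do we treat large domains other than those of Theorem 5.1.

## 1. § Two-step nilpotent groups and their solvable extensions

Put $k=\dim\mathbf v$ and $l=\dim\mathbf z$. Fix an orthonormal basis $e_\alpha$ of $\mathbf z$, with coordinates $z^\alpha$, and write $\partial_\alpha=\partial/\partial z^\alpha$ and $J_\alpha=J_{e_\alpha}$. The product on $SN=\mathbf v\times\mathbf z\times\mathbb R_+$ is
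$$(X,Z,t)(X',Z',t')=\big(X+t^{1/2}X',\;Z+tZ'+\tfrac12t^{1/2}[X,X'],\;tt'\big).$$
Left translation of an orthonormal frame at $o=(0,0,1)$ gives
$$|du|^2=t\Big|\nabla_Xu+\tfrac12\sum_\alpha(\partial_\alpha u)J_\alpha X\Big|^2+t^2|\nabla_Zu|^2+t^2(\partial_tu)^2. \tag{1.1}$$
The volume element $t^{-k/2-l-1}dX\,dZ\,dt$ does not depend on $J$. The formulas for $N$ are obtained, here and below, by putting $t=1$ and deleting $\partial_t$ and $dt$.

By (1.1), if $A\in O(\mathbf v)$ and $AJ_ZA^{-1}=\pm J'_Z$ for all $Z$, then
$$(X,Z,t)\mapsto(AX,\pm Z,t) \tag{1.2}$$
is an isometry between the metrics of $J$ and $J'$.

Let $D_Zu=\langle\nabla_Xu,J_ZX\rangle$ and $D_\alpha=D_{e_\alpha}$. These are infinitesimal rotations of $\mathbf v$. If $J$ is of Heisenberg type, then $\langle J_\alpha X,J_\beta X\rangle=\delta_{\alpha\beta}|X|^2$, and (1.1) becomes
$$|du|^2=|du|^2_{\bar g}+t\sum_\alpha\partial_\alpha u\,D_\alpha u. \tag{1.3}$$
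Here the auxiliary metric $\bar g$ is defined by
$$|du|^2_{\bar g}=t|\nabla_Xu|^2+\big(t^2+\tfrac t4|X|^2\big)|\nabla_Zu|^2+t^2(\partial_tu)^2 .$$
It is $O(\mathbf v)$-invariant and independent of $J$.

## 2. § The σ-deformations and their invariant quadratic forms

Let $\mathbf v_\pm$ be the eigenspaces of $\sigma$. Then $J^\sigma=J$ on $\mathbf v_+$ and $J^\sigma=-J$ on $\mathbf v_-$.

The basic example is $\mathbf z=\operatorname{Im}\mathbb H$ and $\mathbf v=\mathbb H^a\oplus\mathbb H^b$, with $J_Z(X_+,X_-)=(ZX_+,-ZX_-)$. Its groups are denoted by $H_3^{(a,b)}$ and $SH_3^{(a,b)}$. They are σ-deformations of the groups of type $(a+b,0)$.

Let $\mathcal H_m$ be the space of real spherical harmonics of degree $m$ on the unit sphere $S\subset\mathbf v$. Put
$$K_J=\{h\in\mathcal H_2:\ D_Zh=0\text{ for all }Z\}.$$
Each $h\in\mathcal H_2$ is $\langle BX,X\rangle$ with $B$ traceless and symmetric, and $D_Zh=\langle[B,J_Z]X,X\rangle$. So $K_J$ is the space of traceless symmetric matrices commuting with all $J_Z$.

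**Lemma 2.1.** *Let $J$ be of Heisenberg type. If $\dim K_J=\dim K_{J^\sigma}$, then $J^\sigma$ is orthogonally conjugate to $J$ or to $-J$.*

*Proof.* Both maps make $\mathbf v$ a module over the Clifford algebra of $\mathbf z$. By [LM, Ch. I, §5], this algebra has one irreducible real module if $l\not\equiv3\pmod 4$, and exactly two, $j$ and $-j$, if $l\equiv3\pmod4$. Equivalent orthogonal modules are orthogonally equivalent, by polar decomposition. This settles the first case.

In the second case let $J$ contain $a$ copies of $j$ and $b$ copies of $-j$, and put $n=a+b$. Let $e$ be the real dimension of the commutant of $j$. By Schur's lemma, a symmetric matrix commuting with $J$ has a real scalar in each diagonal block. It has $e$ free parameters for each pair of equivalent summands, and zeros elsewhere. Hence
$$\dim K_J=n-1+e\binom a2+e\binom b2=n-1+e\binom n2-e\,ab. \tag{2.1}$$
The number $n$ is the same for $J^\sigma$, and $n$ and $ab$ determine $\{a,b\}$. ∎

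For $H_3^{(a,b)}$ we have $e=4$, so $\dim K_J=(n-1)(2n+1)-4ab$.

**Remark 2.2.** In [Sz2] the deformation is also presented as a change of a single anticommutator $J_1$. Conjugation by the identity on $\mathbf v_+$ and by $J_1$ on $\mathbf v_-$ passes from one presentation to the other. The isometry (1.2) then preserves all ball-type domains, so our results apply to both.

## 3. § Ball×Torus-type domains and other torus actions

In this section $J$ is arbitrary. Let a torus $T=\mathbf z/\Gamma$ act isometrically on a Riemannian manifold $Y$, with $e_\alpha$ generating the vector field $\Theta_\alpha$. Let $t$ be a positive invariant function on $Y$. Define a metric on $\mathbf v\times Y$ by
$$|du|^2=t\Big|\nabla_Xu+\tfrac12\sum_\alpha(\Theta_\alpha u)J_\alpha X\Big|^2+|d_Yu|^2. \tag{3.1}$$
Its volume element is $t^{-k/2}dX\,d\mathrm{vol}_Y$. The choice $Y=T$, $t=1$ gives $\Gamma\backslash N$. The hyperbolic cusp $Y=T\times\mathbb R_+$ gives $\Gamma\backslash SN$. The next theorem therefore includes the Ball×Torus- and Sphere×Torus-cases of [Sz2]. Its proof is the torus method of [Sz1], [GW], [G2], [Sch].

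**Theorem 3.1.** *On any compact smooth domain invariant under $O(\mathbf v)\times T$, the metrics (3.1) of $J$ and $J^\sigma$ are Dirichlet and Neumann isospectral. They are also isospectral on its boundary.*

*Proof.* Decompose the complex functions into the weight spaces $\Theta_\alpha u=i\xi_\alpha u$, $\xi\in\mathbf z$. These are orthogonal in $L^2$ and for the energy, since $T$ acts isometrically. On such a space,
$$|du|^2=t\,\big|\nabla_Xu+\tfrac i2uJ_\xi X\big|^2+|d_Yu|^2 .$$
A real skew matrix is orthogonally conjugate to its negative, as its normal form shows. Applying this on $\mathbf v_-$ gives $A\in O(\mathbf v)$ with $AJ_\xi A^{-1}=J^\sigma_\xi$. The map $u\mapsto u(A^{-1}X,y)$ preserves the weight, the $L^2$ norm and the Dirichlet condition. It carries the energy of $J$ to that of $J^\sigma$. This proves the first statement.

On the boundary one subtracts $|\langle du,dF\rangle|^2/|dF|^2$ from $|du|^2$, where $F$ is an invariant defining function. We have $\Theta_\alpha F=0$, and $\nabla_XF$ is parallel to $X$, hence orthogonal to $J_\xi X$. So neither this term nor the boundary measure involves $J$, and the same map works. ∎

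Now take $Y=\mathbb C^3$, with $T$ rotating the three coordinates $W_\alpha$, and $t=1$. Take $J$ as in $H_3^{(a,b)}$. The metric is
$$|dX|^2+\sum_\alpha\big|dW_\alpha-\tfrac i2\langle J_\alpha X,dX\rangle W_\alpha\big|^2. \tag{3.2}$$

**Theorem 3.2.** *For fixed $n=a+b$, the metrics (3.2) are Dirichlet and Neumann isospectral on the unit ball $B^{4n+6}$, and isospectral on the unit sphere $S^{4n+5}$. Different pairs $\{a,b\}$ give different local geometries.*

*Proof.* Isospectrality is Theorem 3.1. As in [GGSWW], we approach non-isometry through the maximum of the scalar curvature. Let $M$ be the ball or the sphere.

Where all $W_\alpha\neq0$, the projection $M\to M/T$ is a Riemannian submersion. Its base and fibre metrics are the same as for $J=0$. The curvature forms of its connection are $\omega_\alpha=\langle J_\alpha\,\cdot,\cdot\rangle$, up to sign. O'Neill's formula [Be, 9.37] therefore gives
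$$\mathrm{scal}=\mathrm{scal}_0-\tfrac14\sum_\alpha|W_\alpha|^2\sum_{i,j}\omega_\alpha(E_i,E_j)^2 .$$
Here $\mathrm{scal}_0$ is the constant value for $J=0$, and $E_i$ is an orthonormal frame of the base. The inner sum equals $k$ on the ball and $k-2|X|^2>0$ on the sphere. By continuity the resulting formula holds on all of $M$. Thus $\mathrm{scal}=\mathrm{scal}_0$ exactly on $\Sigma=\{W=0\}$, and local isometries between members of the family preserve $\Sigma$.

By (3.2), the normal bundle of $\Sigma$ is the sum of three complex lines with connections $d-\frac i2\langle J_\alpha X,dX\rangle$. View its curvature as a map from normal bivectors to $so(T\Sigma)$. It sends three orthonormal bivectors to $\pm\bar J_\alpha$, where $\bar J_\alpha$ is the compression of $J_\alpha$ to $T\Sigma$, and it vanishes on their orthogonal complement. The trace of a product of three skew matrices is an alternating form. Hence $I=|\operatorname{tr}\bar J_1\bar J_2\bar J_3|$ is invariant under local isometries.

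We have $J_1J_2J_3=\mp1$ on $\mathbf v_\pm$. On the ball this gives $I=4|a-b|$. On the sphere $T\Sigma=X^\perp$, and $\langle J_\alpha X,X\rangle=0$ gives
$$I=\big|\operatorname{tr}J_1J_2J_3-3\langle J_1J_2J_3X,X\rangle\big|=\big|4(a-b)-3(|X_+|^2-|X_-|^2)\big|.$$
The maximum is $4n-3$ if $ab=0$, and $4|a-b|+3\le4n-5$ otherwise. On both manifolds, $\max I$ determines $\{a,b\}$. ∎

## 4. § Distinguishing the spectra on ball-type domains

From now on $J$ is of Heisenberg type, functions are real, and $\Omega$ is a symmetric ball-type domain in $N$ or $SN$. We treat three problems together:

- the Dirichlet problem: $M=\Omega$ and $\mathcal F=H^1_0(M)$;
- the Neumann problem: $M=\Omega$ and $\mathcal F=H^1(M)$;
- the problem on the boundary: $M=\partial\Omega$ and $\mathcal F=H^1(M)$.

In each case the spectrum is that of the form $q(u)=\int_M|du|^2$ on $\mathcal F$. The proof has three steps.

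**Harmonic analysis on the X-spheres**

Write $X=r\theta$ with $\theta\in S$. Off the axis $X=0$ we have $M=P\times S$, where $P$ is the set of triples $(r,Z,t)$ that occur. The axis has codimension $k\ge2$ in $M$. Hence $P$ is connected, and smooth functions vanishing near the axis are dense in $\mathcal F$.

**Lemma 4.1.** *The volume element of $M$ is a product $dp\,d\theta$, and*
$$|du|^2=|d_Pu|^2+tr^{-2}|d_Su|^2+t\sum_\alpha L_\alpha u\,D_\alpha u-(D_Vu)^2. \tag{4.1}$$
*The measure $dp$, the metric on $P$, the vector fields $L_\alpha$ on $P$ and the map $V:P\to\mathbf z$ do not depend on $J$. At each point, $\sum_\alpha L_\alpha(z^\beta)e_\alpha-e_\beta$ is a multiple of $V$.*

*Proof.* The first two terms of (4.1) are those of the metric induced by $\bar g$. For $M=\Omega$, the lemma is (1.3) with $L_\alpha=\partial_\alpha$ and $V=0$.

For $M=\partial\Omega$, choose an $O(\mathbf v)$-invariant defining function $F$ whose $\bar g$-gradient $\nu$ has unit length along $M$. Since $D_\alpha F=0$, the $g$-length of $dF$ is also 1. So the induced volume element is $O(\mathbf v)$-invariant and independent of $J$.

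Extend $u$ so that $\nu u=0$ along $M$. Then $\partial_\alpha u=L_\alpha u$ for the tangential field $L_\alpha=\partial_\alpha-(\partial_\alpha F)\nu$. By (1.3), the normal component of $du$ is $\langle du,dF\rangle=D_Vu$, where $V=\frac t2\nabla_ZF$. Subtracting its square from (1.3) gives (4.1). Finally, $\sum_\alpha L_\alpha(z^\beta)e_\alpha=e_\beta-\nu(z^\beta)\nabla_ZF$. ∎

Let $\mathcal F_m$ consist of the functions in $\mathcal F$ that lie in $\mathcal H_m$ on almost every sphere $\{p\}\times S$. Each $D_Z$ is skew on $L^2(S)$ and preserves $\mathcal H_m$. By (4.1), the $\mathcal F_m$ are orthogonal both in $L^2$ and for $q$. The spectrum is therefore the union, with multiplicities, of the spectra on
$$\mathcal F_0,\qquad\mathcal F_1,\qquad\mathcal W=\bigoplus_{m\ge2}\mathcal F_m .$$

For functions on $P$ put
$$\bar q(\phi,\psi)=\int_P\big(\langle d\phi,d\psi\rangle+2k\,tr^{-2}\phi\psi\big)\,dp .$$
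The constant $2k$ is the eigenvalue of the Laplacian of $S$ on $\mathcal H_2$. Let $\mathcal E$ be the $\bar q$-completion of $C_c^\infty(P)$, with supports taken in the interior of $P$ for the Dirichlet problem. The density statement above shows that $\mathcal F_m=\mathcal E\otimes\mathcal H_m$ for $m\ge1$.

**Lemma 4.2.** *The metrics $g$ and $g^\sigma$ have the same spectrum on $\mathcal F_0$ and the same spectrum on $\mathcal F_1$.*

*Proof.* On $\mathcal F_0$ all $D_Z$ vanish, so the two forms coincide. Identifying $\mathcal H_1$ with $\mathbf v$, we have
$$\mathcal F_1=(\mathcal E\otimes\mathbf v_+)\oplus(\mathcal E\otimes\mathbf v_-).$$
This sum is orthogonal for both forms, since the $D_Z$ preserve $\mathbf v_\pm$. On the first summand the forms coincide. On the second, the form of $J^\sigma$ is that of $-J$. The map $Z\mapsto-Z$ preserves $M$ and this summand, and by (1.2) it carries the form of $-J$ to that of $J$. ∎

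**The multiplicity of one eigenvalue**

Let $\mu$ be the minimum of $\bar q(\phi,\phi)$ over $\phi\in\mathcal E$ with $\int_P\phi^2=1$. It is attained, by Rellich's theorem on $M$. Fix a minimizer $\phi$. Neither $\mu$ nor $\phi$ depends on $J$.

Let $d=\dim\mathcal H_2$, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $q$ on $\mathcal W$. We use the gap condition
$$\lambda_{d+1}>\mu. \tag{G}$$

**Lemma 4.3.** *If (G) holds, the $\mu$-eigenspace of $q$ in $\mathcal W$ is $\{\phi h:h\in K_J\}$.*

*Proof.* Put $\hat q(u,v)=q(u,v)-\mu\int_Muv$. Since $\phi$ is a minimizer, $\bar q(\phi,\psi)=\mu\int_P\phi\psi$ for all $\psi\in\mathcal E$. Polarizing (4.1) and using the skewness of $D_\alpha$, we get, for $h,h'\in\mathcal H_2$,
$$\hat q(\phi h,\psi h')=\tfrac12\sum_\alpha\langle D_\alpha h,h'\rangle\int_Pt\,(\phi L_\alpha\psi-\psi L_\alpha\phi)-\int_P\phi\psi\,\langle D_Vh,D_Vh'\rangle. \tag{4.2}$$
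The brackets are inner products in $L^2(S)$. If $h\in K_J$, the right side vanishes, so $\phi h$ lies in the $\mu$-eigenspace.

Conversely, let $u\in\mathcal W$ lie in that eigenspace, so that $\hat q(u,\cdot)=0$. For every $h\in\mathcal H_2$, (4.2) gives
$$\hat q(\phi h,\phi h)=-\int_P\phi^2\|D_Vh\|^2\le0. \tag{4.3}$$
Hence $\hat q\le0$ on $\phi\mathcal H_2+\mathbb Ru$. By (G) and the min–max principle, this space has dimension at most $d$. Therefore $u=\phi h$ for some $h\in\mathcal H_2$.

Since $\hat q(u,u)=0$, (4.3) gives $\phi D_Vh=0$. Now put $\psi=z^\beta\phi$ in (4.2). Then $\phi L_\alpha\psi-\psi L_\alpha\phi=\phi^2L_\alpha(z^\beta)$. By the last statement of Lemma 4.1,
$$0=\hat q(\phi h,z^\beta\phi h')=\tfrac12\langle D_\beta h,h'\rangle\int_Pt\phi^2 .$$
This holds for all $\beta$ and $h'$, so $h\in K_J$. ∎

The test function $z^\beta\phi$ does not exist when the $Z$-space is a torus. This is where the present situation differs from that of §3.

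**Corollary 4.4.** *If (G) holds for $g$ and $\dim K_J\ne\dim K_{J^\sigma}$, then $g$ and $g^\sigma$ are not isospectral.*

*Proof.* Suppose they are. By Lemma 4.2 their spectra on $\mathcal W$ agree, so (G) holds for both. By Lemma 4.3, the multiplicity of $\mu$ on $\mathcal W$ equals both $\dim K_J$ and $\dim K_{J^\sigma}$, a contradiction. ∎

**The gap condition on small domains**

*Proof of Main Theorem 4.5.* Part (A) follows from (1.2). For part (B), by Lemma 2.1 and Corollary 4.4 it suffices to verify (G) for small $\varepsilon$.

First give $\Omega_1$, or its boundary, the Euclidean metric and measure. Denote the resulting quantities by $\lambda_i^0$ and $\mu^0$. On $\mathcal F_m$ the Euclidean form is
$$\int\big(|d_Pu|^2+m(m+k-2)\,r^{-2}u^2\big).$$
Since $r$ is bounded, all eigenvalues with $m\ge3$ exceed $\mu^0$.

For $m=2$ we have $d$ copies of the scalar problem that defines $\mu^0$. Its lowest eigenvalue is simple. Indeed, if $\phi$ is a minimizer then so is $|\phi|$, which is positive on the connected interior of $P$ by the strong maximum principle. So no minimizer changes sign, and two minimizers cannot be orthogonal. It follows that $\lambda^0_{d+1}>\mu^0$.

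Now pull back by $x\mapsto o+\varepsilon x$, which preserves the spaces $\mathcal F_m$. As $\varepsilon\to0$, the metrics $\varepsilon^{-2}g$ and $\varepsilon^{-2}\bar g$ converge uniformly to the Euclidean metric. The rescaled volume element converges uniformly as well. By min–max,
$$\varepsilon^2\lambda_{d+1}\to\lambda^0_{d+1},\qquad\varepsilon^2\mu\to\mu^0 .$$
Hence (G) holds for all small $\varepsilon$. ∎

**Remark 4.6.** The last step applies to both metrics. For the types $(a+b,0)$ and $(a,b)$ with $l=3$, the multiplicities of $\mu$ in the full spectra thus differ by exactly $4ab$.

## 5. § The Striking Examples

We prove Theorem 5.1. Here $l=3$ and $k=4(a+b)\ge8$. We use two published facts.

**(i)** [CDKR, Proposition 2.2], [BTV, §4.1.11]. The exponential map of $SN$ at $o$ is a diffeomorphism. The point at distance $2x$ in the unit direction $(Q,\zeta,\eta)\in\mathbf v\oplus\mathbf z\oplus\mathbb R$ is
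$$(X,Z,t)=\chi^{-1}\big(2\tau(1-\eta\tau+\tau J_\zeta)Q,\ 2\tau\zeta,\ 1-\tau^2\big), \tag{5.1}$$
where $\tau=\tanh x$ and $\chi=(1-\eta\tau)^2+\tau^2|\zeta|^2$.

It follows that $(1+t+|X|^2/4)^2+|Z|^2=4t\cosh^2x$. So each geodesic ball about $o$ is a symmetric ball-type domain that does not depend on $J$.

**(ii)** [CDKR], [BTV]; see also [BLP]. The space $SH_3^{(a+b,0)}$ is the quaternionic hyperbolic space with curvatures in $[-1,-\frac14]$. With $s=\sinh x$ and $c=\cosh x$, its metric is
$$\tfrac14g=dx^2+s^2g_h+s^2c^2g_v .$$
Here $g_h+g_v$ is the round metric of $S^{k+3}$, split into its parts orthogonal and tangent to the Hopf fibres.

*Proof of Theorem 5.1.* By (2.1) and Corollary 4.4, it suffices to verify (G) in the hyperbolic space. There the volume density is proportional to $\varrho=s^{k+3}c^3$, and
$$4|du|^2=(\partial_xu)^2+s^{-2}|du|^2_{\rm round}-c^{-2}|d_vu|^2 .$$
The vertical term comes from three Killing fields of $S^{k+3}$. So spherical harmonics of different degrees on $S^{k+3}$ are $q$-orthogonal.

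A harmonic of degree $m$ restricts to a polynomial of degree at most $m$ on each Hopf fibre, which is a unit 3-sphere. Hence $\int|d_vu|^2\le m(m+2)\int u^2$. In degree $m$, the Rayleigh quotient of the angular part of $4q$ therefore lies between
$$U_m=\frac{m(m+k+2)}{s^2}-\frac{m(m+2)}{c^2}=\frac{mk}{s^2}+\frac{m(m+2)}{s^2c^2}$$
and $m(m+k+2)/s^2$. For $m=2$ the upper bound is $U_*=(2k+8)/s^2$. Since $k\ge8$,
$$U_m\ge U_*+\frac{15}{s^2c^2}\qquad(m\ge3). \tag{5.2}$$

For fixed $(x,\zeta,\eta)$, formula (5.1) maps the sphere of vectors $Q$ onto an $X$-sphere by a similarity. So $\mathcal W$ consists of the functions that are orthogonal, on each such sphere, to the affine functions of $Q$. This condition is compatible with the decomposition by degree on $S^{k+3}$, because that decomposition commutes with rotations of $Q$.

Thus $\mathcal W$ splits $q$-orthogonally into a part of degree at least 3 and the functions $\sum_{i=1}^df_i(x)h_i(Q)$. Here the $h_i$ are a basis of the harmonic quadratic forms on $\mathbf v$, and on the geodesic sphere the $f_i$ are constants.

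Let $Lf=-\varrho^{-1}(\varrho f')'$. For the sphere put $\mu_*=U_*(R/2)$. For the ball let $\mu_*$ be the first eigenvalue of $L+U_*$ on $(0,R/2)$, with the given boundary condition at $R/2$.

By (2.1) there is a nonzero $h\in K_J$. Its matrix commutes with $J_\zeta$, so (5.1) gives $h(Q)=|Q|^2h(\theta)$. Hence $f(x)h(Q)=\psi\,h(\theta)$ with $\psi$ a function on $P$. By (4.1), its Rayleigh quotient is that of $\psi$ for $\bar q$, which is at least $\mu$. Minimizing over $f$ gives $4\mu\le\mu_*$.

By (5.2), all eigenvalues of $4q$ in degree at least 3 exceed $\mu_*$. On the sphere the remaining part of $\mathcal W$ has dimension $d$, so (G) holds. On the ball, $4q$ on the remaining part is bounded below by $d$ copies of the form of $L+U_2$. Then (G) follows from the next lemma. ∎

**Lemma 5.2.** *For either boundary condition, the second eigenvalue $\lambda$ of $L+U_2$ on $(0,R/2)$ exceeds $\mu_*$.*

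*Proof.* We use a Darboux transformation. Let $u$ be the second eigenfunction. It is $x^2$ times a smooth even function, and it has a zero $x_1\in(0,R/2)$.

Direct differentiation shows that $y=s^2c^{-4}$ satisfies $(L+U_2)y=(2k+8)y$. So $f=u/y$ satisfies
$$(wf')'=(2k+8-\lambda)\,wf,\qquad w=\varrho y^2=s^{k+7}c^{-5}. \tag{5.3}$$
Divide by $w$ and differentiate. This shows that $v=yf'$ solves $(L+\tilde U)v=\lambda v$, where
$$\tilde U=U_2-(\log w)''=\frac{3k+15}{s^2}-\frac3{c^2}>U_* .$$
Also $v=O(x^3)$, and $v(x_1)\neq0$ because the zero of $u$ is simple. If $v$ or $v'$ vanishes at a point $x_2>0$, integration by parts gives
$$\int_0^{x_2}\big(v'^2+(U_*-\lambda)v^2\big)\varrho=\int_0^{x_2}(U_*-\tilde U)\,v^2\varrho<0. \tag{5.4}$$

In the Dirichlet case $f(x_1)=f(R/2)=0$, so $v$ vanishes at some $x_2$ between these points. Extend $v|_{(0,x_2)}$ by zero. By (5.4), this test function gives $\mu_*<\lambda$.

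In the Neumann case, (5.3) gives $(\varrho yv)'=(wf')'=0$ at $x_1$. The function $\varrho y=s^{k+5}c^{-1}$ has positive derivative, so $vv'<0$ at $x_1$. Hence $v^2$ has a positive local maximum at some $x_2<x_1$. There the equation for $v$ gives $\lambda\ge\tilde U(x_2)>U_*(x_2)$. Since $U_*$ decreases, $U_*<\lambda$ on $[x_2,R/2]$. Extend $v|_{(0,x_2)}$ by the constant $v(x_2)$. By (5.4), this test function again gives $\mu_*<\lambda$. ∎

## References

**[AS]** T. Arias-Marco, D. Schueth, *Local symmetry of harmonic spaces as determined by the spectra of small geodesic spheres*, Geom. Funct. Anal. 22 (2012); arXiv:1001.1611.

**[Be]** A. L. Besse, *Einstein Manifolds*, Springer, 1987.

**[BLP]** R. G. Bettiol, E. A. Lauret, P. Piccione, *Full Laplace spectrum of distance spheres in symmetric spaces of rank one*, arXiv:2012.02349.

**[BTV]** J. Berndt, F. Tricerri, L. Vanhecke, *Generalized Heisenberg Groups and Damek–Ricci Harmonic Spaces*, Lecture Notes in Math. 1598, Springer, 1995.

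**[CDKR]** M. Cowling, A. H. Dooley, A. Korányi, F. Ricci, *H-type groups and Iwasawa decompositions*, Adv. Math. 87 (1991), 1–41.

**[G1]** C. S. Gordon, *Isospectral closed Riemannian manifolds which are not locally isometric*, J. Diff. Geom. 37 (1993), 639–649.

**[G2]** C. S. Gordon, *Isospectral deformations of metrics on spheres*, Invent. Math. 145 (2001); arXiv:math/0005156.

**[GGSWW]** C. S. Gordon, R. Gornet, D. Schueth, D. L. Webb, E. N. Wilson, *Isospectral deformations of closed Riemannian manifolds with different scalar curvature*, Ann. Inst. Fourier 48 (1998), 593–607.

**[GW]** C. S. Gordon, E. N. Wilson, *Continuous families of isospectral Riemannian metrics which are not locally isometric*, J. Diff. Geom. 47 (1997), 504–529.

**[LM]** H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton Univ. Press, 1989.

**[Sch]** D. Schueth, *Isospectral metrics on five-dimensional spheres*, J. Diff. Geom. 58 (2001); arXiv:math/0102126.

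**[Sz1]** Z. I. Szabó, *Locally non-isometric yet super isospectral spaces*, Geom. Funct. Anal. 9 (1999), 185–214.

**[Sz2]** Z. I. Szabó, *Isospectral pairs of metrics on balls, spheres, and other manifolds with different local geometries*, Ann. of Math. 154 (2001), 437–475; arXiv:math/0011033.

**[Sz3]** Z. I. Szabó, *Reconstruction of the intertwining operator and new striking examples added to "Isospectral pairs of metrics on balls and spheres with different local geometries"*, arXiv:math/0510202.
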